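# A short proof of the convergence rate of the Hall–Horowitz–Jing block length selector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nordman and Lahiri (*Bernoulli* **20** (2014) 958–978) bounded the error of the Hall–Horowitz–Jing block length selector for moving block bootstrap variance estimation under the smooth function model. Their theorem gives the relative rate $O_p(n^{-1/6})$ for suitable tuning parameters. We give a short, self-contained proof of the whole theorem. The proof examines only how the selection criterion changes when the block length increases by one. A first-moment bound on this change locates the minimizer, so no maximal inequality, consistency step or iteration is needed. The argument requires fewer moments than the original. It also improves the rate for the oracle version of the selector from $O_p(n^{-1/6})$ to $O_p(n^{-1/5})$.

## 1. Introduction

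The moving block bootstrap (MBB) of Künsch [8] and Liu and Singh [11] requires a block length. For variance estimation from $n$ observations, the length $\ell_n^{\rm opt}$ that minimizes the mean squared error (MSE) is asymptotically an unknown multiple of $n^{1/3}$. Hall, Horowitz and Jing [6] (hereafter HHJ) proposed estimating it by minimizing an empirical MSE over subsamples of size $m$ and rescaling the minimizer. The empirical MSE is centered at a pilot variance estimator with block length $\tilde\ell_n$.

The accuracy of this rule was studied by Nordman and Lahiri [12]. Their main result, Theorem 2 of [12], bounds its relative error in terms of $m$ and $\tilde\ell_n$. It does the same for an oracle rule that is centered at the true variance. The proof in [12] and its supplement has four stages:

1. uniform expansions of the bias and variance of the MBB estimator;
2. maximal inequalities for the empirical MSE on neighborhoods of the optimal block length;
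3. consistency of the selector;
4. a recursion of about $\log\log n$ steps that confines the selector to shrinking neighborhoods.

We know of no other proof. The theorems of [12] on plug-in selectors are separate results and are not treated here.

Our proof rests on the increment of the criterion from block length $b$ to $b+1$. This increment is close in $L^1$ to the derivative of the usual approximation to the MSE. The verification needs only leading terms, because differencing gains a factor of $1/b$. A lemma of a few lines then converts the $L^1$ bound into a rate, and replaces stages 2–4. The same lemma handles the true MSE, the oracle criterion and the HHJ criterion.

Several ingredients are borrowed. The framework and the oracle rule come from [12]. Studying a smoothing parameter through the derivative of its criterion is a familiar approach to bandwidth selection [7, 14], and the weighting in Lemma 3 is in the spirit of Hájek and Rényi [5]. The approximation of the MBB variance by a Bartlett-type quadratic form is standard [8, 9]. So are the cumulant arguments of Lemma 1 [1, 2, 4], which we give in full.

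Section 2 defines the estimators. Section 3 states the assumptions and the result on increments, and Section 4 states the main theorem. Section 5 compares the results with those of [12]. All proofs are in Section 6.

## 2. Preliminaries

### 2.1. The MBB variance estimator and its optimal block length

Let $\{X_t\}_{t\in\mathbb Z}$ be a strictly stationary $\mathbb R^d$-valued process with mean $\mu$. The parameter $H(\mu)$ is estimated by applying $H:\mathbb R^d\to\mathbb R$ to the sample mean. Write $g$ and $G$ for the gradient and Hessian of $H$ at $\mu$, and set
$$
\gamma(h)=\operatorname{Cov}(g'X_0,g'X_h),\qquad \sigma_\infty^2=\sum_{h\in\mathbb Z}\gamma(h),\qquad B_0=\sum_{h\in\mathbb Z}|h|\gamma(h),\qquad V_0=\tfrac43\sigma_\infty^4 .
$$
The target of estimation is the limiting variance $\sigma_\infty^2$.

For a sample $X_1,\dots,X_m$ and a block length $b$, put $N=m-b+1$ and $k=\lfloor m/b\rfloor$. Let $\bar X_{i,b}$ be the mean of $X_i,\dots,X_{i+b-1}$. The bootstrap mean $\bar X^*$ is the average of $k$ independent uniform draws from $\bar X_{1,b},\dots,\bar X_{N,b}$. The MBB variance estimator is
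$$
\hat\sigma_m^2(b)=kb\,\operatorname{Var}_*H(\bar X^*),
$$
where a star denotes conditioning on the data. Define
$$
\operatorname{MSE}_m(b)=E\{\hat\sigma_m^2(b)-\sigma_\infty^2\}^2,\qquad f_m(b)=\frac{B_0^2}{b^2}+\frac{V_0b}{m}.
$$
The function $f_m$ is minimized at $b_m^0=\mathcal C_0m^{1/3}$, where $\mathcal C_0=(2B_0^2/V_0)^{1/3}$. Fix $K$ with $K^{-1}<\mathcal C_0<K$, and let
$$
\mathcal J_m=\{b\in\mathbb N:K^{-1}m^{1/3}\le b\le Km^{1/3}\}.
$$
Let $b_m^{\rm opt}$ minimize $\operatorname{MSE}_m$ over $\mathcal J_m$. For the full sample, write $\ell_n^{\rm opt}=b_n^{\rm opt}$. Ties may be broken arbitrarily, here and below.

### 2.2. The HHJ selector and its oracle version

Let $\hat\sigma^2_{i,m}(b)$ be the MBB estimator computed from $X_i,\dots,X_{i+m-1}$. Given a centering variable $\tilde\sigma_n^2$, define
$$
\widehat{\operatorname{MSE}}_m(b)=\frac1{n-m+1}\sum_{i=1}^{n-m+1}\{\hat\sigma^2_{i,m}(b)-\tilde\sigma_n^2\}^2 .
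$$
Let $\hat b_m$ minimize this criterion over $\mathcal J_m$, and put $\hat\ell_n=(n/m)^{1/3}\hat b_m$. The **HHJ selector** uses $\tilde\sigma_n^2=\hat\sigma_n^2(\tilde\ell_n)$. The **oracle selector** uses $\tilde\sigma_n^2=\sigma_\infty^2$.

## 3. Results on increments of the squared error

### 3.1. Assumptions

We use the three conditions of [12]. Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_q$ is the $L^q$ norm.

**Condition $D$.** The function $H$ has continuous third-order partial derivatives, bounded in absolute value by $C(1+|x|^{a_0})$ for some integer $a_0\ge0$.

**Condition $M_r$.** There is a $\delta>0$ such that $E|X_1|^{2r+\delta}<\infty$ and $\sum_{h\ge1}h^{2r-1}\alpha(h)^{\delta/(2r+\delta)}<\infty$. Here $\alpha(\cdot)$ is the strong mixing coefficient of $\{X_t\}$.

**Condition $S$.** $B_0\ne0$ and $\sigma_\infty^2>0$.

Condition $M_r$ becomes stronger as $r$ increases.

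### 3.2. The increment bound

For any quantity $F$ indexed by the block length, write $\Delta F(b)=F(b+1)-F(b)$. Put
$$
D_m(b)=\Delta\{\hat\sigma_m^2(b)-\sigma_\infty^2\}^2 .
$$

**Theorem 1.** *Assume Conditions $D$, $S$ and $M_r$ with $r=6+2a_0$. Then the following hold uniformly in $b\in\mathcal J_m$ as $m\to\infty$.*

(i) $\|\Delta\hat\sigma_m^2(b)\|_2=O(m^{-2/3})$.

(ii) *There is a function $\xi_b$ of $X_1,\dots,X_m$ such that*
$$
\|D_m(b)-\xi_b\|_1=O(m^{-4/3}),\qquad \|\xi_b\|_3=O(m^{-1}),\qquad E\xi_b=f_m'(b)+O(m^{-4/3}).
$$

## 4. Results on the HHJ method

**Theorem 2.** *Assume the conditions of Theorem 1, and let $m\to\infty$ with $m/n\to0$. For any square-integrable centering variable $\tilde\sigma_n^2$,*
$$
\frac{|\hat\ell_n-\ell_n^{\rm opt}|}{\ell_n^{\rm opt}}=O_p(\rho_n),\qquad
\rho_n=m^{-1/3}+(m/n)^{1/2}+m^{1/3}\|\tilde\sigma_n^2-\sigma_\infty^2\|_2 .\tag{4.1}
$$
*In particular, the relative error is*

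(i) $O_p\big(\max\{m^{-1/3},\,(m/n)^{1/2}\}\big)$ *for the oracle selector;*

(ii) $O_p\big(\max\{m^{-1/3},\ m^{1/3}/\tilde\ell_n,\ m^{1/3}\tilde\ell_n^{1/2}/n^{1/2}\}\big)$ *for the HHJ selector, provided $1\le\tilde\ell_n\le n^{1/2}$.*

*The same bounds hold for $|\hat b_m-b_m^{\rm opt}|/b_m^{\rm opt}$.*

**Remark 1.** This contains Theorem 2 of [12]. That theorem assumes $r=14+4a_0$ and $m^{5/3}/n=O(1)$, and gives the oracle bound
$$
O_p\big(\max\{m^{-1/3},\ m^{-1/12}(m/n)^{1/4},\ (m/n)^{1/3}\}\big).
$$
This follows from (i), since $(m/n)^{1/2}\le(m/n)^{1/3}$. Under the further assumptions $\tilde\ell_n^{-1}+\tilde\ell_n^2/n\to0$ and $m/\tilde\ell_n^2+m^2/n=O(1)$, it gives the HHJ bound
$$
O_p\Big(\max\Big\{m^{-1/3},\ \frac{m^{1/3}}{\tilde\ell_n},\ \frac{m^{1/6}}{n^{1/4}},\ \frac{m^{1/3}}{(\tilde\ell_nn)^{1/4}},\ \frac{\tilde\ell_n^{1/4}}{n^{1/4}},\ \frac{m^{1/3}\tilde\ell_n^{1/2}}{n^{1/2}}\Big\}\Big).
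$$
This follows from (ii), whose three terms are among these six. The other three are geometric means of pairs of ours, so the two HHJ bounds have the same order.

**Corollary 1.** *Assume the conditions of Theorem 1.*

(i) *If $m\asymp n^{1/2}$ and $\tilde\ell_n\asymp n^{1/3}$, the HHJ and oracle selectors both have relative error $O_p(n^{-1/6})$.*

(ii) *If $m\asymp n^{3/5}$, the oracle selector has relative error $O_p(n^{-1/5})$. So does the selector centered at $\tilde\sigma_n^2=2\hat\sigma_n^2(2\tilde\ell_n)-\hat\sigma_n^2(\tilde\ell_n)$ with $\tilde\ell_n\asymp n^{1/5}$.*

The centering in (ii) is the bias correction of Politis and Romano [13].

## 5. Comparison with earlier work and concluding remarks

In [12], the bounds for the oracle and HHJ selectors both optimize to $n^{-1/6}$. Formula (4.1) separates the two, and attributes the exponent $1/6$ in the HHJ bound to the error of the pilot estimator. All of these rates are upper bounds; we make no claim about lower bounds.

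Working with increments also avoids a difficulty in the uniform expansion of the MSE. Theorem 1(i) of [12] states that
$$
\operatorname{MSE}_m(b)=f_m(b)+2B_0\sigma_\infty^2/m+O(m^{-4/3})\quad\text{on }\mathcal J_m .
$$
This omits a fourth-cumulant term of order $1/m$.

To see this, take $H(x)=x$ and $X_t=e_t+e_{t-1}$, with $e_t$ i.i.d. of mean zero and variance one. Then $\hat\sigma_m^2(b)$ is a quadratic form in the $e_t$. By (6.2) below, its diagonal coefficients are $(4+o(1))/m$, apart from $O(b)$ coefficients of size $O(1/m)$. The law of $e_t$ enters the MSE only through its fourth cumulant multiplied by the sum of the squared diagonal coefficients. Hence the MSEs for normal and for symmetric $\pm1$ innovations differ by $(32+o(1))/m$, although $B_0$ and $\sigma_\infty^2$ are the same.

To leading order the omitted term does not depend on $b$, and our proof never has to evaluate it. The conclusion that [12] draws from the expansion, namely $b_m^{\rm opt}=b_m^0+O(1)$, is correct and is proved in (6.11).

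## 6. Auxiliary results and proofs

We assume the conditions of Theorem 1, take $\mu=0$ without loss of generality, and put $p=2r=12+4a_0$. Constants depend only on the process, $H$ and $K$. The notation $U=O_{L^q}(x)$ means $\|U\|_q\le Cx$.

We use three classical facts.

- *Davydov's inequality* [3]. Let $U$ be a function of $\{X_t\}_{t\le s}$ and $V$ a function of $\{X_t\}_{t\ge s+h}$. If $1/u+1/v<1$, then $|\operatorname{Cov}(U,V)|\le C\alpha(h)^{1-1/u-1/v}\|U\|_u\|V\|_v$.
- *The product formula for cumulants* ([10]; [2], Theorem 2.3.2). The joint cumulant of the row products of a table of random variables is a sum over the indecomposable partitions of the table. Each partition contributes the product of the joint cumulants of its parts. A partition is indecomposable if no nonempty proper set of rows is a union of parts.
- *The Marcinkiewicz–Zygmund inequality.* For i.i.d. centered vectors $V_i$ in $\mathbb R^d$, $E|k^{-1}\sum_{i\le k}V_i|^p\le Ck^{-p/2}E|V_1|^p$.

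### 6.1. A moment bound

We first check that cumulants are summable. For $2\le\nu\le p$ and any choice of coordinates,
$$
\sum_{t_2,\dots,t_\nu\in\mathbb Z}\big|\operatorname{cum}(X_{t_1}^{(i_1)},\dots,X_{t_\nu}^{(i_\nu)})\big|\le C,
\qquad \sum_{h\in\mathbb Z}|h|^3|\Gamma(h)|\le C,\tag{6.1}
$$
where $\Gamma(h)=EX_0X_h'$.

Let $h\ge1$ be the largest gap between the ordered times. The cumulant is a polynomial in mixed moments, and it becomes zero if every moment is factorized across this gap. By Davydov's inequality, factorizing changes each moment by at most $C\alpha(h)^{\delta/(p+\delta)}$. This therefore also bounds the cumulant. For fixed $t_1$, at most $Ch^{\nu-1}$ tuples have largest gap $h$. Both parts of (6.1) now follow from Condition $M_r$.

**Lemma 1.** *Let $1\le b\le m$ and $j\in\{1,2,3\}$, and let*
$$
P=\sum_{1\le t_1,\dots,t_j\le m}a(t_1,\dots,t_j)\,X^{(i_1)}_{t_1}\cdots X^{(i_j)}_{t_j},
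$$
*where $|a|\le1$ and $a$ vanishes if two of its arguments differ by more than $b$. Then $|EP|\le Cm$, and for even $q$ with $jq\le p$,*
$$
\|P-EP\|_q\le Cm^{1/2}b^{(j-1)/2}.
$$

*Proof.* Centered moments of order at most three are cumulants, so (6.1) gives $|EP|\le Cm$.

For $2\le\nu\le q$, expand the $\nu$th cumulant of $P$ by the product formula, using a table with $\nu$ rows and $j$ columns. Partitions with a singleton contribute zero, so we may assume there are at most $j\nu/2$ parts. By indecomposability, the parts can be ordered so that each part after the first shares a row with an earlier one. Each such part then has a time index within $b$ of an index in an earlier part.

Sum over the time indices one part at a time, in reverse order. By (6.1), each later part contributes at most $Cb$, and the first contributes at most $Cm$. The $\nu$th cumulant is therefore $O((m/b)\,b^{j\nu/2})$.

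Finally, $E(P-EP)^q$ is a sum of products of at most $q/2$ such cumulants, with orders adding to $q$. It is thus $O((m/b)^{q/2}b^{jq/2})$. $\square$

### 6.2. An expansion of the MBB estimator

Let $1\le b\le m^{1/2}$, so that $N\ge m/2$ and $kb\ge m/2$. For $s,t\in\mathbb Z$, define
$$
w_b(s,t)=\frac{\#\{1\le i\le N:\ i\le s,t\le i+b-1\}}{Nb}=\frac{\big(\min\{s,t,N\}-\max\{s,t,b\}+b\big)_+}{Nb}.\tag{6.2}
$$
Then $0\le w_b\le2/m$. Moreover, $w_b(s,t)=0$ unless $1\le s,t\le m$ and $|s-t|<b$. Put
$$
\hat\mu_b=E_*\bar X^*=\sum_tw_b(t,t)X_t,\qquad
A_b=\frac bN\sum_{i=1}^N\bar X_{i,b}\bar X_{i,b}'=\sum_{s,t}w_b(s,t)X_sX_t',\qquad Q_b=g'A_bg .
$$
Lemma 1 gives
$$
\bar X_{i,b}=O_{L^p}(b^{-1/2}),\qquad\hat\mu_b=O_{L^p}(m^{-1/2}),\qquad A_b-EA_b=O_{L^6}\big((b/m)^{1/2}\big).\tag{6.3}
$$
With $\Sigma=\sum_h\Gamma(h)$, the second part of (6.1) gives
$$
EA_b=\sum_{|h|<b}\Big(1-\frac{|h|}b\Big)\Gamma(h)=\Sigma-\frac1b\sum_h|h|\Gamma(h)+O(b^{-3}).\tag{6.4}
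$$
In particular, $EQ_b=\sigma_\infty^2-B_0/b+O(b^{-3})$.

**Lemma 2.** *For $1\le b\le m^{1/2}$,*
$$
\hat\sigma_m^2(b)=Q_b+2g'A_bG\hat\mu_b-b(g'\hat\mu_b)^2+O_{L^2}(m^{-1}).\tag{6.5}
$$
*Consequently, by (6.3) and (6.4),*
$$
\hat\sigma_m^2(b)=\sigma_\infty^2-B_0/b+O_{L^2}\big(b^{-3}+(b/m)^{1/2}\big).\tag{6.6}
$$

*Proof.* Norms in this proof refer to the joint law of the data and the resampling. Given the data, $Z=\bar X^*-\hat\mu_b$ is an average of $k$ i.i.d. centered vectors. The Marcinkiewicz–Zygmund inequality, applied conditionally, and (6.3) give $Z=O_{L^p}(m^{-1/2})$.

By Taylor's formula at $0$, the variable $H(\bar X^*)$ is a function of the data plus $T_1+T_2+T_3$, where
$$
T_1=g'Z,\qquad T_2=\hat\mu_b'GZ+\tfrac12Z'GZ,\qquad |T_3|\le C\big(|\bar X^*|^3+|\bar X^*|^{3+a_0}\big).
$$
Since $p=4(3+a_0)$, we have $T_i=O_{L^4}(m^{-i/2})$ for $i=1,2,3$. The Cauchy–Schwarz and Jensen inequalities give $\|\operatorname{Cov}_*(T_i,T_j)\|_2\le\|T_i\|_4\|T_j\|_4$. So the covariances with $i+j\ge4$ contribute $O_{L^2}(m^{-1})$ to $\hat\sigma_m^2(b)$.

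Write $\hat\Sigma=kb\,E_*ZZ'=A_b-b\hat\mu_b\hat\mu_b'$ and $\phi(x)=(g'x)(x'Gx)$. The remaining covariances give
$$
\hat\sigma_m^2(b)=g'\hat\Sigma g+2g'\hat\Sigma G\hat\mu_b+kb\,E_*\phi(Z)+O_{L^2}(m^{-1}).
$$
In the second term we may replace $\hat\Sigma$ by $A_b$, because $b|\hat\mu_b|^3=O_{L^2}(bm^{-3/2})=O_{L^2}(m^{-1})$.

It remains to bound the cubic term. Third moments of independent centered vectors add, so
$$
kb\,E_*\phi(Z)=\frac bk\cdot\frac1N\sum_{i=1}^N\phi(\bar X_{i,b}-\hat\mu_b).
$$
Since $b/k\le2b^2/m$, it suffices to show that the average on the right is $O_{L^2}(b^{-2})$.

We have $|\phi(x-y)-\phi(x)|\le C|y|(|x|^2+|y|^2)$. Deleting $\hat\mu_b$ therefore changes the average by $O_{L^2}(m^{-1/2}b^{-1})=O_{L^2}(b^{-2})$. What remains is a linear combination of cubic forms as in Lemma 1, with coefficients $O(1/(mb^2))$. Its $L^2$ norm is at most $C(m+m^{1/2}b)/(mb^2)\le Cb^{-2}$. $\square$

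### 6.3. Proof of Theorem 1

Here $m\asymp b^3$, and we express errors as powers of $b$. Take $m$ large enough that $b+1\le m^{1/2}$.

*Step 1: increments of the weights.* Put $a=w_{b+1}-w_b$. The numerator in (6.2) is at most $b$. It changes by at most one when $s$, $t$ or $b$ changes by one, where $N=m-b+1$ varies with $b$. Also $\Delta\{1/(Nb)\}=O(1/(mb^2))$. Hence
$$
|a(s,t)|\le\frac C{mb},\qquad\sum_{s,t}|a(s,t)|\le C,\qquad|w_b(s+h,t+h')-w_b(s,t)|\le\frac{C(|h|+|h'|)}{mb}.\tag{6.7}
$$
The middle bound holds because $a$ vanishes unless $1\le s,t\le m$ and $|s-t|\le b$.

By Lemma 1, $\Delta A_b-E\Delta A_b=O_{L^6}((mb)^{-1/2})$. Together with (6.3) and (6.4), this gives
$$
A_b-\Sigma=O_{L^6}(b^{-1}),\qquad \Delta A_b=O_{L^6}(b^{-2}),\qquad E\Delta Q_b=B_0b^{-2}+O(b^{-3}).\tag{6.8}
$$
For $b<t<N$ we have $a(t,t)=1/(N-1)-1/N=O(m^{-2})$. Apply Lemma 1 with $j=1$ to this interval and to the two end intervals, each of length $b$. This yields
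$$
\|\Delta\hat\mu_b\|_6\le C\{m^{-3/2}+b^{1/2}/(mb)\}\le Cb^{-3}.\tag{6.9}
$$

*Step 2: the variable $\xi_b$.* Recall that $\hat\mu_b=O_{L^6}(b^{-3/2})$, and put $L_b=2g'\Sigma G\hat\mu_b$. Apply (6.5) at $b$ and at $b+1$. By (6.8), (6.9) and Hölder's inequality,
$$
\hat\sigma_m^2(b)=Q_b+L_b+O_{L^2}(b^{-2}),\qquad \Delta\hat\sigma_m^2(b)=\Delta Q_b+O_{L^2}(b^{-3}).
$$
Since $\Delta Q_b=O_{L^6}(b^{-2})$, this proves (i).

Now define
$$
\xi_b=2\,\Delta Q_b\,(Q_b-\sigma_\infty^2+L_b).
$$
The last factor is $O_{L^6}(b^{-1})$, so $\|\xi_b\|_3=O(b^{-3})$. Moreover,
$$
D_m(b)=2\,\Delta\hat\sigma_m^2(b)\,\{\hat\sigma_m^2(b)-\sigma_\infty^2\}+\{\Delta\hat\sigma_m^2(b)\}^2=\xi_b+O_{L^1}(b^{-4}).
$$

*Step 3: the mean of $\xi_b$.* Write
$$
\tfrac12E\xi_b=(E\Delta Q_b)(EQ_b-\sigma_\infty^2)+\operatorname{Cov}(\Delta Q_b,L_b)+\operatorname{Cov}(\Delta Q_b,Q_b).
$$
By (6.4) and (6.8), the first term is $-B_0^2b^{-3}+O(b^{-4})$.

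Expand the two covariances in cumulants. The first consists entirely of third cumulants. The second consists of fourth cumulants and products of covariances. By (6.1), the third and fourth cumulants contribute at most
$$
Cm\,\max|a|\,\max w_b=O(b^{-4}).
$$
By the symmetry of $w_b$ and by (6.7), the products of covariances contribute
$$
2\sum_{s,t}a(s,t)\sum_{h,h'}w_b(s+h,t+h')\gamma(h)\gamma(h')=2\sigma_\infty^4\sum_{s,t}a(s,t)w_b(s,t)+O(b^{-4}).
$$
Next, $2\sum aw_b=\sum w_{b+1}^2-\sum w_b^2-\sum a^2$, and $\sum a^2=O(b^{-4})$ by (6.7). Counting the overlaps of pairs of blocks gives
$$
\sum_{s,t}w_b(s,t)^2=\frac1{N^2b^2}\sum_{|h|<b}(N-|h|)(b-|h|)^2=\frac{2b^2+1}{3Nb}+O\Big(\frac{b^2}{m^2}\Big)=\frac{2b}{3m}+O(b^{-4}).
$$
Thus $2\sum aw_b=2/(3m)+O(b^{-4})$. Collecting the terms,
$$
E\xi_b=-\frac{2B_0^2}{b^3}+\frac{4\sigma_\infty^4}{3m}+O(b^{-4})=f_m'(b)+O(m^{-4/3}).\qquad\square
$$

### 6.4. Locating a minimizer from its increments

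**Lemma 3.** *Let $F$ be a random function on a finite interval $J$ of integers, and let $b_0\in J$. Suppose that, whenever $b,b+1\in J$,*
$$
\Delta F(b)=\lambda_b(b-b_0)+u_b,\qquad\lambda_b\ge c>0,\qquad E|u_b|\le\eta,
$$
*where $\eta\ge1$. Then any minimizer $\hat b$ of $F$ satisfies $E|\hat b-b_0|^{1/2}\le(2+40/c)\,\eta^{1/2}$.*

*Proof.* Put $h=|\hat b-b_0|$ and $T=\sum_b|u_b|\,(\eta+|b-b_0|)^{-3/2}$. Comparison with an integral gives $ET\le5\eta^{1/2}$. Summing the increments between $b_0$ and $\hat b$, we obtain
$$
0\ge F(\hat b)-F(b_0)\ge\tfrac c2\,h(h-1)-(\eta+h)^{3/2}\,T .
$$
If $h\ge2\eta$, this implies $ch^2/4\le2h^{3/2}T$. In all cases, therefore, $h^{1/2}\le(2\eta)^{1/2}+8T/c$. Now take expectations. $\square$

### 6.5. Proofs of Theorem 2 and Corollary 1

Let $b_0=\lfloor b_m^0\rfloor$, which belongs to $\mathcal J_m$ for large $m$. Since $f_m'(b)=(V_0/m)\{1-(b_m^0/b)^3\}$, we have on $\mathcal J_m$
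$$
m^{4/3}f_m'(b)=\lambda_b(b-b_0)+O(1),\qquad \lambda_b=V_0m^{1/3}\,\frac{b^2+bb_m^0+(b_m^0)^2}{b^3}\asymp1.\tag{6.10}
$$
By Theorem 1(ii), $\Delta\operatorname{MSE}_m(b)=ED_m(b)=f_m'(b)+O(m^{-4/3})$. Apply Lemma 3 to the nonrandom function $m^{4/3}\operatorname{MSE}_m$, with constant $\eta$. This gives
$$
b_m^{\rm opt}-\mathcal C_0m^{1/3}=O(1),\qquad\text{and likewise}\qquad\ell_n^{\rm opt}-\mathcal C_0n^{1/3}=O(1).\tag{6.11}
$$

For the empirical criterion, let an overline denote the average of a statistic over the $n-m+1$ subsamples. Expanding the square gives
$$
\Delta\widehat{\operatorname{MSE}}_m(b)=\overline{D_m(b)}-2(\tilde\sigma_n^2-\sigma_\infty^2)\,\overline{\Delta\hat\sigma_m^2(b)}.
$$
By Theorem 1(i), stationarity and the Cauchy–Schwarz inequality, the last term is $O_{L^1}(m^{-2/3}\|\tilde\sigma_n^2-\sigma_\infty^2\|_2)$. By Theorem 1(ii), $\overline{D_m(b)}=\overline{\xi_b}+O_{L^1}(m^{-4/3})$.

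Each copy of $\xi_b$ depends on $m$ consecutive observations, and Condition $M_r$ implies $\alpha(h)=O(h^{-11})$. Davydov's inequality therefore gives
$$
\operatorname{Var}\big(\overline{\xi_b}\big)\le\frac Cn\,\|\xi_b\|_3^2\Big(m+\sum_{h\ge1}\alpha(h)^{1/3}\Big)\le Cm^{-2}\,\frac mn .
$$
Combining these bounds with the formula for $E\xi_b$,
$$
\max_{b\in\mathcal J_m}\ m^{4/3}\,E\big|\Delta\widehat{\operatorname{MSE}}_m(b)-f_m'(b)\big|\le Cm^{1/3}\rho_n .
$$

Since $m^{1/3}\rho_n\ge1$, (6.10) lets us apply Lemma 3 to $m^{4/3}\widehat{\operatorname{MSE}}_m$ with $\eta=Cm^{1/3}\rho_n$. By Markov's inequality,
$$
\hat b_m-\mathcal C_0m^{1/3}=O_p(m^{1/3}\rho_n),\qquad\text{so that}\qquad\hat\ell_n-\mathcal C_0n^{1/3}=O_p(n^{1/3}\rho_n).
$$
Together with (6.11), this proves (4.1) and its subsample version.

Part (i) is the case $\tilde\sigma_n^2=\sigma_\infty^2$. For part (ii), apply (6.6) to the full sample to get
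$$
\|\hat\sigma_n^2(\tilde\ell_n)-\sigma_\infty^2\|_2\le C\{\tilde\ell_n^{-1}+(\tilde\ell_n/n)^{1/2}\}.
$$
The sum in braces is at least $n^{-1/3}$ for every $\tilde\ell_n$. After multiplication by $m^{1/3}$, it therefore dominates the term $(m/n)^{1/2}$ in $\rho_n$. This completes the proof of Theorem 2.

Corollary 1 follows by substitution. For its last assertion, the terms in $B_0$ from (6.6) cancel, which leaves $\|\tilde\sigma_n^2-\sigma_\infty^2\|_2=O(n^{-2/5})$. $\square$
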